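\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,times}

\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\bigskip}

\title{Analyzing Robin Hood Hashing by Collecting Coupons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robin Hood hashing is the open addressing scheme in which a contested
cell goes to the key that has made more probes.  With random probing and
a constant load below one, the longest search in a table of $n$ cells is
known to take at most $\log_2\log_2 n+O(1)$ probes with high probability.
We give a short proof that uses only Chebyshev's inequality.  It rests on
an exact identity: the probes of age at least $i$ form a coupon collector
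process, and its number of repeats equals the number of probes of age at
least $i+1$.  The identity also yields the limiting age distribution, with
exponential concentration, and the matching lower bound.
\end{abstract}

\section{Introduction}

Robin Hood hashing evens out search times in an open addressing table by
letting keys that have traveled far evict keys that have not.  We consider
random probing with insertions only.  There are $n$ cells and
$m=\lceil\alpha n\rceil$ keys, for a constant {\em load} $0<\alpha<1$.
Every key has an infinite probe sequence, and all entries of these
sequences are independent and uniform over the cells.  The {\em age} of a
key is the number of probes it has made, and we say that its $i$th probe
is a {\em probe of age $i$}.  A search that follows the probe sequence
finds a key of age $i$ within $i$ steps.\footnote{A probe sequence may list
a cell twice.  We count every probe, as the analysis in \cite{Mitz} does.
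Measuring age by the first occurrence of the key's cell can only lower it.
An appendix shows that our upper bound also holds if first occurrences are
used to decide collisions.}

Keys are inserted one at a time.  The key without a cell probes the next
entry of its sequence.  If that cell is empty, the key takes it and the
insertion ends.  Otherwise the older of the two keys gets the cell, and the
other goes on probing.  Ties may be broken by any rule that does not look
at unused entries of the probe sequences.  Each probe finds an empty cell
with probability at least $1/n$, so the process ends almost surely.  We
write $M_n$ for the largest age in the final table, and $\log$ for $\log_2$.

The scheme is due to Celis, Larson, and Munro \cite{CLM}.  Three earlier
analyses are relevant here.  First, Celis \cite{Celis} found a recurrence
for the age distribution in the limit of an infinite table.  Poblete and
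Viola \cite{PV} later gave another derivation and used the recurrence to
bound the variance.  Second, Devroye, Morin, and Viola \cite{DMV} proved
that $M_n=\log\log n\pm O(1)$ with probability $1-o(1)$.  They apply
balls-in-urns estimates to two parts of the process, its ``head'' and its
``belly,'' through a sequence of stages.  Third, Mitzenmacher \cite{Mitz}
obtained the age distribution from a fluid limit and gave a second proof
of the upper bound on $M_n$ (his Theorem~5).  That proof is a layered
induction in the style of Azar, Broder, Karlin, and Upfal \cite{ABKU}.  It
follows the age of the moving key from step to step.  Since these ages are
dependent, it passes through two dominating Markov chains and a Doob
martingale, and each layer uses the bounds for all the layers below it.

Here we prove the upper bound without following the moving key.  We fix
$i$ and ignore every probe of age less than $i$.  What remains is the
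classical coupon collector process, whose waiting times are independent.
Chebyshev's inequality then gives a single estimate that starts the layered
induction, carries it from each layer to the next, and finishes it.

Several ingredients have precedents.  We keep the layered induction, and we
start it as in \cite{Mitz}, from a bound on the total age.  The case $i=1$
of our identity is the familiar reason that the total insertion cost does
not depend on the collision rule \cite{Celis}.  For general $i$, its
counterpart in the infinite table is Celis's recurrence in the form
$r_i-r_{i+1}=1-e^{-r_i}$, where $r_i$ is the number of probes of age at
least $i$ per cell.  Both \cite{Mitz} and \cite{PV} reach the recurrence
through differential equations, starting from the observation that a probe
of age greater than $i$ is caused by a collision of two keys of age at
least $i$.  Our contribution is to use an exact form of this relation in
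the finite table, where it removes the dependence that complicates the
earlier proofs.

We first record the estimate we need about coupon collecting, and then
apply it to the hash table.  The proof of the upper bound is complete at
the end of Section~\ref{sec:max}.  Afterwards we derive the age
distribution from the same identity; the lower bound is in an appendix.

\section{Coupon Collecting Framework}

Throughout, $K$ is the least integer greater than $2/(1-\alpha)$, and $n$
is large.  In particular, $n-m\ge 2n/K$.

Let $U_1,U_2,\ldots$ be independent uniformly random cells.  A term of a
sequence is a {\em repeat} if it equals an earlier term.  For $1\le r\le m$,
let $G_r$ be the number of repeats that occur while exactly $r$ distinct
cells have been seen.  The $G_r$ are independent and geometric, with
$\Pr(G_r\ge g)=(r/n)^g$ for $g=0,1,\ldots$, so
\[
\E[G_r]=\frac{r}{n-r}\le\frac{Kr}{2n},\qquad
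\Var[G_r]=\frac{n}{n-r}\,\E[G_r]\le\frac K2\,\E[G_r].
\]
For real $a>0$, let $R(a)$ be the sum of the $G_r$ over $r\le\min(a,m)$.
This sum has at most $a$ terms, so its mean is at most $Ka^2/(2n)$ and its
variance is at most $K^2a^2/(4n)$.  If $b\ge Ka^2/n$, the mean is at most
$b/2$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr(R(a)\ge b)\le\frac{K^2a^2}{nb^2}.
\end{equation}

\section{Robin Hood Hashing as Coupon Collecting}

\subsection{Applying the Framework}

Let $S_i$ be the number of keys whose final age is at least $i$, and let
$T_i$ be the number of probes of age at least $i$ made during the whole
process.  A key of final age $d$ has made one probe of each of the ages
$1,\ldots,d$.  There are thus $S_i$ probes of age exactly $i$, and
\[
T_i=S_i+S_{i+1}+S_{i+2}+\cdots.
\]
The Robin Hood rule enters only through the next lemma, which is
deterministic.

\begin{lemma}\label{lem:id}
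List, in order of time, the cells hit by the $T_i$ probes of age at least
$i$.  The list contains exactly $S_i$ distinct cells and exactly $T_{i+1}$
repeats.
\end{lemma}
\begin{proof}
The older key wins every collision, so the age of the key in a cell is the
largest age of any probe that the cell has received.  Hence a cell is on
the list if and only if it ends up with a key of age at least $i$.  There
are $S_i$ such cells, and the other $T_i-S_i=T_{i+1}$ entries are repeats.
\end{proof}

\begin{lemma}\label{lem:step}
For all $i\ge1$, $a>0$, and $b\ge Ka^2/n$,
\[
\Pr(S_i\le a\mbox{ and }T_{i+1}\ge b)\le\frac{K^2a^2}{nb^2}.
\]
\end{lemma}
\begin{proof}
The age of a probe is determined before its cell is revealed, and that
cell is uniform and independent of the past.  We may therefore generate the
process as follows.  Draw $U_1,U_2,\ldots$ in advance, send each probe of
age at least $i$ to the next unused term, and use independent randomness
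for all other probes.  The list in Lemma~\ref{lem:id} is then
$U_1,\ldots,U_{T_i}$.  If $S_i\le a$, this list has at most $\min(a,m)$
distinct cells, so each of its $T_{i+1}$ repeats is counted by $R(a)$.  The
event in question thus implies $R(a)\ge b$, and (\ref{eq:cheb}) applies.
\end{proof}

The length $T_i$ of the list depends on its entries, and the lists for
different $i$ depend on each other.  Neither fact matters, since we never
condition on $T_i$ and we combine different $i$ only by a union bound.

\subsection{Consequences for the Maximum Age}\label{sec:max}

Since $S_{i+1}\le T_{i+1}$, Lemma~\ref{lem:step} says roughly that
$KS_{i+1}/n\le(KS_i/n)^2$.  Once $KS_i/n$ is at most $1/2$, about
$\log\log n$ squarings leave no keys.

\begin{theorem}\label{thm:max}
For every load $\alpha<1$, the constant $C=2K^2+2$, which depends only on
$\alpha$, satisfies
\[
\Pr(M_n\ge\log\log n+C)=O(n^{-1/3}\log\log n).
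\]
In particular, this probability tends to $0$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $j=2K^2+1$ and $\ell=\lceil\log\log n\rceil$, and define the decreasing
thresholds
\[
a_k=\frac1K\,n^{1-\frac23\cdot2^{k-\ell}},\qquad 0\le k\le\ell.
\]
They satisfy $a_{k+1}=Ka_k^2/n$ and end with $a_{\ell-1}=n^{2/3}/K$ and
$a_\ell=n^{1/3}/K$.  Also $a_0\ge n/(2K)$, because $n^{2^{-\ell}}\le2$.  We
use Lemma~\ref{lem:step} in three ways.

If $S_j>a_0$, then $T_2\ge S_2+\cdots+S_j\ge2K^2S_j>Kn$.  Since $S_1\le n$
always holds, the lemma with $i=1$ and $(a,b)=(n,Kn)$ gives
\[
\Pr(S_j>a_0)\le 1/n.
\]
For $0\le k<\ell$, the lemma with $(a,b)=(a_k,a_{k+1})$ gives
\[
\Pr(S_{j+k}\le a_k\mbox{ and }S_{j+k+1}>a_{k+1})\le n/a_k^2\le K^2n^{-1/3}.
\]
Finally, $Ka_\ell^2/n\le1$, so the lemma with $(a,b)=(a_\ell,1)$ gives
\[
\Pr(S_{j+\ell}\le a_\ell\mbox{ and }S_{j+\ell+1}\ge1)\le n^{-1/3}.
\]
With probability at least $1-(K^2\ell+2)n^{-1/3}$, none of these events
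occurs.  In that case $S_{j+\ell+1}=0$, and so
$M_n\le j+\ell<\log\log n+C$.
\end{proof}

\subsection{Consequences for the Age Distribution}

Lemma~\ref{lem:id} also gives the remaining theorems of \cite{Mitz} on
insertions (Theorems 2--4 there), with no fluid limit.  The reason is that
$t$ random probes miss about a fraction $e^{-t/n}$ of the cells.  To make
this precise we use the bounded differences inequality \cite{McD}: if $D$
is a function of $t$ independent variables, and changing any one of them
changes $D$ by at most $1$, then
$\Pr(|D-\E[D]|\ge\lambda)\le2e^{-2\lambda^2/t}$ for all $\lambda>0$.

\begin{theorem}\label{thm:dist}
Let $\phi(x)=1-(1-x)e^x$, and define $s_1=\alpha$ and $s_{i+1}=\phi(s_i)$.
For every fixed $i$ and $\epsilon>0$ there is a constant $c>0$ such that,
for all large $n$,
\[
\Pr(|S_i/n-s_i|>\epsilon)\le e^{-cn}.
\]
\end{theorem}
\begin{proof}
Put $\delta=\epsilon/7^{i-1}$, and choose an integer $L\ge1$ with
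$e^{-L}\le\delta/2$.  Let $D(t)$ be the number of cells missed by
$U_1,\ldots,U_t$.  Uniformly for $t\le Ln$ we have
$\E[D(t)]/n=(1-1/n)^t=e^{-t/n}+O(1/n)$.  Apply the bounded differences
inequality with $\lambda=\delta n/4$ to each such $t$.  Except with
probability $2Ln\,e^{-\delta^2n/(8L)}$, we get
$|D(t)/n-e^{-t/n}|\le\delta/2$ for all $t\le Ln$.  For $t>Ln$, monotonicity
then puts both $D(t)/n$ and $e^{-t/n}$ in $[0,\delta]$.  So the two differ
by at most $\delta$ for every $t$.

For each $h\le i$, generate the probes of age at least $h$ as in the proof
of Lemma~\ref{lem:step} and take $t=T_h$.  Write $X_h=S_h/n$.  By
Lemma~\ref{lem:id} and a union bound, except with exponentially small
probability,
\[
|1-X_h-e^{-T_h/n}|\le\delta\qquad\mbox{for all }h\le i.
\]
As $e^{-T_{h+1}/n}=e^{X_h}e^{-T_h/n}$, it follows that
$|X_{h+1}-\phi(X_h)|\le(1+e)\delta\le4\delta$ for $h<i$.  The function
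$\phi$ maps $[0,1]$ to itself, and $0\le\phi'(x)=xe^x\le3$ there.  Hence
$|X_{h+1}-s_{h+1}|\le3|X_h-s_h|+4\delta$.  Since
$|X_1-s_1|\le1/n\le\delta$, induction gives
$|X_i-s_i|\le7^{i-1}\delta=\epsilon$.
\end{proof}

Iterating $1-s_{i+1}=(1-s_i)e^{s_i}$ gives Celis's recurrence, and the
chain rule then gives the differential equations of \cite{Mitz}:
\[
s_{i+1}=1-(1-\alpha)e^{s_1+\cdots+s_i},\qquad
\frac{ds_i}{d\alpha}=\prod_{h<i}s_he^{s_h}
=\frac{1-s_i}{1-\alpha}\prod_{h<i}s_h.
\]
Moreover, $e^x\ge1+x$ shows that $\phi(x)\le x^2$ on $[0,1]$.  The doubly
exponential decay of the limit therefore takes the explicit form
\[
s_i\le\alpha^{2^{i-1}}.
\]
This also improves the constant in Theorem~\ref{thm:max}.  For
$j=\lceil2\log K\rceil+1$ we have $s_j\le e^{-2^j/K}\le e^{-2K}<1/(2K)$, so
Theorem~\ref{thm:dist} can start the induction at this $j$, and
$C=2\log K+3$ suffices.

\section{Conclusion}

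Above any age threshold, the probes of Robin Hood hashing form a coupon
collector process, and its repeats count the probes above the next
threshold.  The maximum age and the age distribution both follow from this
fact and standard estimates.  The argument relies on the age stored in a
cell never decreasing.  That property fails for the deletions without
tombstones studied in \cite{Mitz,PV}, which we have not treated.  It would
be interesting to have an equally direct analysis of finite tables in that
model.

\section*{Appendices}

\subsection*{The Matching Lower Bound}

Because Lemma~\ref{lem:id} is exact, it also gives the lower bound of
\cite{DMV}.  Let $2\le t\le m$, and suppose that $T_i\ge t$ and
$T_{i+1}<t^2/(32n)$.  Then $S_i=T_i-T_{i+1}>t/2$.  In the construction of
Lemma~\ref{lem:step}, the list thus contains every repeat counted by
$R(t/2)$, so $R(t/2)<t^2/(32n)$.  But $R(t/2)$ has mean
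$\mu\ge\sum_{r\le t/2}r/n\ge t^2/(16n)$ and variance at most $K\mu/2$.  By
Chebyshev's inequality,
\[
\Pr\bigl(T_i\ge t\mbox{ and }T_{i+1}<t^2/(32n)\bigr)
\le2K/\mu\le32Kn/t^2.
\]
Put $t_i=32n(\alpha/32)^{2^{i-1}}$, so that $t_1=\alpha n\le T_1$ and
$t_{i+1}=t_i^2/(32n)$.  The last index $h$ with $t_h\ge n^{2/3}$ is
$\log\log n-O(1)$.  A union bound over $i<h$ shows that $T_h\ge t_h>0$, and
hence $M_n\ge h$, with probability at least $1-32Khn^{-1/3}$.

\subsection*{Deciding Collisions by First Occurrences}

The introduction of \cite{Mitz} defines the age of a key by the first
occurrence of its cell in its probe sequence, and lets the occupant win
ties.  If collisions are decided in this way, a key that returns to a cell
is always turned away.  We check that Theorem~\ref{thm:max} still holds,
with $4K$ in place of $K$.  The age of a probe remains its position in the
probe sequence, so $T_i=S_i+T_{i+1}$ as before.

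Fix $i$ and $a\ge i$, and call a cell {\em old} if its key has age at least
$i$.  Say that a probe of age at least $i$ {\em succeeds} if it creates a
new old cell, and {\em fails} otherwise.  There are $S_i$ successes and
$T_{i+1}$ failures.  A failing probe must hit an old cell or one of the
first $i-1$ cells of its key's sequence, and all of these cells are
occupied.  So while at most $a$ cells are old, the probability of failure
given the past is at most $p=\min(2a,m)/n$.

It follows that $\Pr(S_i\le a\mbox{ and }T_{i+1}\ge b)\le\Pr(R'\ge b)$,
where $R'$ counts the failures before success number $\lfloor a\rfloor+1$
in independent trials that fail with probability $p$.  This is a sum of at
most $2a$ independent geometric variables.  Since $1-p\ge2/K$, its mean is
at most $2Ka^2/n$ and its variance is at most $K^2a^2/n$.  Chebyshev's
inequality now gives Lemma~\ref{lem:step} for $a\ge i$, with $4K$ in place
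of $K$.  This is enough, because the proof of Theorem~\ref{thm:max} uses
the lemma only with $a=\Omega(n^{1/3})$ and $i=O(\log\log n)$.

\end{document}
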